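\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\DDim}{\mathsf{ddim}}
\newcommand{\rd}{\mathsf{round}}
\newcommand{\chain}{\mathsf{chain}}
\newcommand{\K}{\mathcal{K}_z}
\newcommand{\calF}{\mathcal{F}}

\title{$\eps$-Coresets for Clustering in Doubling Metrics:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Jiang, Li and Wu (FOCS 2018) proved that $(k,z)$-clustering in a metric of
doubling dimension $D$ admits an $\eps$-coreset of size
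$\tilde O(2^{O(z\log z)}k^3D/\eps^2)$, computable in polynomial time.
We give a short elementary proof of this theorem for every $z>0$, with $k^2$ in place
of $k^3$. The algorithm is one round of independent importance sampling.

The analysis rests on one observation. Seen from a set $Y$ of points, the distance to
any center is nearly the maximum of a constant and the distance to one of
$|Y|^2\eps^{-O(D)}$ fixed points. Rounding commutes with maxima and minima, so the
cost vectors on $Y$ have a small cover, and a standard double sampling argument
finishes the proof. The only result used without proof is an approximation algorithm
for $(k,z)$-clustering.
\end{abstract}

\section{Introduction}

Let $M(X,d)$ be a metric space on $n$ points, let $k\ge1$ be an integer and let $z>0$.
Write $[X]^k$ for the family of $k$-element subsets of $X$. The
\emph{$(k,z)$-clustering problem} asks for a set of centers $C\in[X]^k$ that minimizes
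\[
  \K(X,C):=\sum_{x\in X}d^z(x,C),\qquad\text{where } d(x,C):=\min_{c\in C}d(x,c).
\]
The cases $z=1$ and $z=2$ are $k$-median and $k$-means.

\medskip\noindent\textbf{Coresets.}
A coreset replaces $X$ by a few weighted points from which the cost of every solution
can be estimated.

\begin{definition}
A set $S\subseteq X$ with weights $w:S\to\R_{\ge0}$ is an \emph{$\eps$-coreset} if
\[
  \sum_{x\in S}w(x)\,d^z(x,C)\in(1\pm\eps)\cdot\K(X,C)\qquad\text{for all }C\in[X]^k.
\]
\end{definition}

\noindent\textbf{Doubling Metrics.}
The doubling dimension $\DDim(M)$ is the least integer $t$ such that, for every $r$,
each ball of radius $r$ has a cover by $2^t$ balls of radius $r/2$. In a general metric
the size of a coreset must grow with $\log n$~\cite{CLSS22}. Huang, Jiang, Li and
Wu~\cite{HJLW18} were the first to show that the doubling dimension can take the place
of $\log n$.

\subsection{Our Results}

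We give a new proof of the main theorem of~\cite{HJLW18}, stated there as Theorems~1.1
and~6.1.

\begin{theorem}[informal version of Theorem~\ref{thm:coreset}]\label{thm:main}
For all $k\ge1$, $z>0$ and $0<\eps,\tau<1/100$, a $\poly(n)$-time algorithm outputs,
with probability at least $1-\tau$, an $\eps$-coreset of size
$\tilde O(2^{O(z\log z)}\cdot k^2\cdot\DDim(M)/\eps^2)$.
\end{theorem}

This bound is smaller than the one in~\cite{HJLW18} by a factor of $k$. Bounds at least
as good are already known for $z\ge1$ (see Section~\ref{sec:related}), so our
contribution is the proof. Its three steps have the following inputs and outputs.
\begin{enumerate}
\item From the doubling property we get a description of the distances from any one
center to a finite set (Lemma~\ref{lem:center}).
\item From this description we get a small cover of the weighted cost vectors of all
$k$-subsets (Theorem~\ref{thm:cover}).
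\item From the cover we get the coreset, using two standard tools
(Lemmas~\ref{lem:sampling} and~\ref{lem:sens}). We prove both in the appendix.
\end{enumerate}
We use no lemma of~\cite{HJLW18}. In particular, we bypass the bounds on shattering
dimension proved there, and we do not reprove them.

\subsection{Overview of Our Techniques}

\noindent\textbf{Approximating After Sampling.}
Importance sampling estimates the cost of one solution well, and the difficulty is to
handle all solutions at once. The balls of a doubling metric can have unbounded
shattering dimension~\cite[Theorem~4.1]{HJLW18}, so some approximation of $d$ is needed.
In~\cite{HJLW18}, one random perturbation of $d$ is chosen on all of $X$, independently
of the sample. Most of that paper is spent counting the weighted ranges of this
perturbation. However, a double sampling argument only examines the functions on $2m$
sampled points. We may therefore choose the approximation after seeing these points.

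\medskip\noindent\textbf{One Center.}
Let $Y$ be the set of sampled points, let $c$ be a center, and let $s$ be a point of $Y$
nearest to $c$, at distance $r$. Suppose first that some $s'\in Y$ has $d(s,s')$
comparable to $r$. Then the pair $(s,s')$ determines both the location and the scale of
$c$, and we move $c$ to a nearby net point. Otherwise, every $y\in Y$ is at a distance
from $s$ that is much smaller or much larger than $r$. In that case
$d(y,c)\approx\max\{d(y,s),r\}$.

\medskip\noindent\textbf{Weights and Scales.}
The number $r$ and the cost of the solution can range over many scales. Each of them,
however, only multiplies a fixed nonnegative vector. As the multiplier grows, the
rounded vector increases in every coordinate. It therefore takes few values, whatever
the sampling weights and the aspect ratio are.

\section{Related Work}\label{sec:related}

In this section $D$ denotes the doubling dimension, and factors depending only on $z$
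are suppressed.

The sampling scheme is sensitivity sampling, due to Langberg and Schulman~\cite{LS10}
and Feldman and Langberg~\cite{FL11}. The sensitivity bound in Lemma~\ref{lem:sens} is
from~\cite{LS10,VX12}. It is well known that taking the variance into account saves a
factor of $k$ in this framework~\cite{BFL16}.

Three later analyses improve the bound of~\cite{HJLW18}.
Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS21} obtain size
$\tilde O(kD\min\{k\eps^{-2},\eps^{-\max\{2,z\}}\})$. They partition the input into
rings and groups, treat several ranges of costs separately, and apply a union bound over
an approximate centroid set.
Hu, Huang, Li and Xu~\cite{HHLX26} obtain $\tilde O(k^{2-2/z}D\eps^{-2})$ for $z\ge2$.
They sample pairs of points that preserve the mass and the cost of each cluster exactly.
Their cover depends on $n$, and they remove this dependence by the iterative size
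reduction of~\cite{BJKW21}.
Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} obtain
$\tilde O(kD(\eps^{-2}+\eps^{-z}))$, even under capacity constraints, by sampling
balanced pairs and analyzing the dual of the assignment problem.
Lower bounds appear in~\cite{CLSS22,HHLX26}.
Our proof has no rings or groups, no sampling of pairs, no case analysis on the cost of
a solution, and no iteration. In exchange, its dependence on $k$ is not optimal.

The closest of these works is~\cite{PSS26}, which also covers the distances to the
points of two samples (see Section~7 there, in particular Lemma~7.3). We claim no
priority for that idea or for Lemma~\ref{lem:center}. The two cases in that lemma are
also familiar from centroid sets~\cite{Mat00} and approximate Voronoi
diagrams~\cite{Har01}. A one-sided form of them underlies the invariant intervals
of~\cite[Section~6.3]{HJLW18}, where it is used to build centroid sets from a coreset
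that is already given.

Double sampling goes back to Vapnik and Chervonenkis~\cite{VC71}.
Lemma~\ref{lem:sampling} is a variant of the relative error bounds of Pollard and
Haussler~\cite{Hau92}. Its proof uses an offset term, as in Liang, Rakhlin and
Sridharan~\cite{LRS15}.

\section{Preliminaries}

Let $[m]:=\{1,\dots,m\}$ and $B(x,r):=\{y\in X\mid d(x,y)\le r\}$. From now on
$D:=\DDim(M)$. We assume $n\ge2$, so that $D\ge1$. Inequalities, minima and maxima of
vectors are taken coordinatewise.

As in~\cite{HJLW18}, the algorithm has oracle access to $d$ and knows $D$; any upper
bound may be used in its place. Inside asymptotic notation, $z$ stands for
$\max\{z,2\}$. Some such convention is also needed in~\cite{HJLW18}, because
$\log(z/\eps)$ is negative when $z<\eps$.

\subsection{Doubling Dimension}

Applying the definition $\lceil\log_2(1/\rho)\rceil$ times gives the only property of
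doubling metrics that we need.

\begin{fact}\label{fact:doubling}
For $0<\rho\le1$, every ball of radius $r$ is covered by at most $(2/\rho)^D$ balls of
radius $\rho r$.
\end{fact}

\subsection{Covers and Sampling}

\begin{definition}[$\eps$-cover]
A set $V\subseteq\R^\ell$ is an \emph{$\eps$-cover} of $U\subseteq\R^\ell$ if for every
$u\in U$ there is $v\in V$ with $(1-\eps)u_i-\eps\le v_i\le u_i$ for all $i\in[\ell]$.
\end{definition}

The next lemma says that small covers on every double sample suffice for uniform
estimation. It is proved in Appendix~\ref{app:sampling}.

\begin{lemma}[double sampling]\label{lem:sampling}
Let $0<\eps\le1/16$, let $p$ be a distribution on $X$, and let $\calF$ be a finite family
of functions $f:X\to[0,T]$ with $\E_{x\sim p}f(x)=1$. Suppose that for all
$y_1,\dots,y_{2m}\in X$, the set $\{(f(y_i))_{i\in[2m]}\mid f\in\calF\}$ has an
$\eps$-cover $V\subseteq[0,T]^{2m}$ with $|V|\le N$. If $y_1,\dots,y_m$ are drawn
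independently from $p$, then with probability at least $1-2Ne^{-2\eps^2m/T}$,
\[
  \Bigl|\frac1m\sum_{i\in[m]}f(y_i)-1\Bigr|\le8\eps\qquad\text{for all }f\in\calF.
\]
\end{lemma}

\section{Weighted Distances in Doubling Metrics}

This section constructs the covers that Lemma~\ref{lem:sampling} requires. Nothing in it
is random, and the algorithm never computes any of its objects.

\subsection{One Center}

\begin{lemma}\label{lem:center}
Let $Y\subseteq X$ be nonempty and let $0<\eta<1$. There is a set $Q\subseteq X$ with
$|Q|\le|Y|^2(2/\eta^3)^D$ such that for every $c\in X$, some $q\in Q$ satisfies
\[
  d(y,c)\in(1\pm\eta)\cdot\max\{d(y,q),\,d(c,Y)\}\qquad\text{for all }y\in Y.
\]
\end{lemma}

\begin{proof}
For each pair $(s,s')\in Y\times Y$, use Fact~\ref{fact:doubling} to cover
$B(s,d(s,s')/\eta)$ by at most $(2/\eta^3)^D$ balls of radius $\eta^2d(s,s')$. Let $Q$
consist of the centers of all these balls. The pairs $(s,s)$ ensure that $Y\subseteq Q$.

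Fix $c\in X$. Let $s$ be a point of $Y$ nearest to $c$, and let $r:=d(c,s)=d(c,Y)$.

\smallskip\noindent\textbf{Case 1: some $s'\in Y$ has $\eta r<d(s,s')<r/\eta$.}
Then $c\in B(s,d(s,s')/\eta)$, so some $q\in Q$ has $d(c,q)\le\eta^2d(s,s')\le\eta r$.
For $y\in Y$ we have $d(y,c)=\max\{d(y,c),r\}$. This differs from $\max\{d(y,q),r\}$ by
at most $d(c,q)\le\eta r\le\eta\max\{d(y,q),r\}$.

\smallskip\noindent\textbf{Case 2: there is no such $s'$.}
Take $q:=s$ and let $y\in Y$. If $d(y,s)\le\eta r$, then the maximum equals $r$, and
$r\le d(y,c)\le r+\eta r$. Otherwise $d(y,s)\ge r/\eta$. Then the maximum equals
$d(y,s)$, and $|d(y,c)-d(y,s)|\le r\le\eta\,d(y,s)$.
\end{proof}

\subsection{Many Centers and Arbitrary Weights}

\begin{theorem}\label{thm:cover}
Let $y_1,\dots,y_\ell\in X$, $\omega\in\R^\ell_{\ge0}$, $T\ge1$ and $0<\eps<1$, and put
$\eta:=\eps/(2z+\eps)$. The set
\[
  U:=\Bigl\{\bigl(\lambda\,\omega_i\,d^z(y_i,C)\bigr)_{i\in[\ell]}
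  \Bigm| C\in[X]^k,\ \lambda\ge0\Bigr\}\cap[0,T]^\ell
\]
has an $\eps$-cover $V\subseteq[0,T]^\ell$ with
$|V|\le\bigl(4\ell^4T^2\eps^{-2}(2/\eta^3)^D\bigr)^k$.
\end{theorem}

\begin{proof}
For $a\ge0$ let $\rd(a):=\eps\lfloor\min\{a,T\}/\eps\rfloor$, and apply $\rd$ to vectors
coordinatewise. For $b\in\R^\ell_{\ge0}$ let $\chain(b):=\{\rd(\mu b)\mid\mu\ge0\}$. As
$\mu$ grows, each coordinate of $\rd(\mu b)$ is nondecreasing and changes at most
$T/\eps$ times. Hence
\[
  |\chain(b)|\le1+\ell T/\eps\le2\ell T/\eps .
\]

\noindent\textbf{Defining $V$.}
Take $Q$ from Lemma~\ref{lem:center} for $Y:=\{y_1,\dots,y_\ell\}$. For $q\in Q$ let
$b_q:=(\omega_i\,d^z(y_i,q))_{i\in[\ell]}$. Let $V$ consist of all vectors
\[
  \min_{j\in[k]}\max\{v_j,v'_j\}\qquad\text{with }
  v_j\in\bigcup_{q\in Q}\chain(b_q)\text{ and }v'_j\in\chain(\omega).
\]
Then $V\subseteq[0,T]^\ell$ and $|V|\le(|Q|\,(2\ell T/\eps)^2)^k$, which is within the
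stated bound.

\smallskip\noindent\textbf{Showing that $V$ covers $U$.}
Let $u\in U$ arise from $\lambda$ and $C=\{c_1,\dots,c_k\}$. Let $q_j$ be the point that
Lemma~\ref{lem:center} gives for $c_j$, and let $r_j:=d(c_j,Y)$. With
$\mu:=(1-\eta)^z\lambda$, define
\[
  g:=\min_{j\in[k]}\max\{\mu\,b_{q_j},\ \mu\,r_j^z\,\omega\}.
\]
By Lemma~\ref{lem:center} and the choice of $\eta$,
\[
  g\le u\le\Bigl(\frac{1+\eta}{1-\eta}\Bigr)^zg=\Bigl(1+\frac\eps z\Bigr)^zg\le e^\eps g .
\]
Thus $(1-\eps)u\le g\le u$, and in particular $g\in[0,T]^\ell$. Rounding therefore lowers
each coordinate of $g$ by less than $\eps$, so $(1-\eps)u_i-\eps\le\rd(g_i)\le u_i$.
Finally, $\rd$ is nondecreasing, so it commutes with minima and maxima. Hence
$\rd(g)\in V$.
\end{proof}

\section{Coreset Construction in Doubling Metrics}

We now state and prove the formal version of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:coreset}
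Let $M(X,d)$ be a metric space on $n$ points, let $k\ge1$ be an integer, and let $z>0$
and $0<\eps,\tau<1/100$. In $\poly(n)$ time one can compute a weighted set
$S\subseteq X$ of size
\[
  O\left(\frac{2^{O(z\log z)}k^2}{\eps^2}\bigl(\DDim(M)\log(z/\eps)+\log k\bigr)
  +\frac{2^{O(z\log z)}k\log(1/\tau)}{\eps^2}\right)
\]
that is an $\eps$-coreset for $(k,z)$-clustering with probability at least $1-\tau$.
\end{theorem}

\subsection{Sensitivity}

The sampling distribution is built from an approximate solution. We obtain one from the
following result, which~\cite{HJLW18} uses for the same purpose.

\begin{fact}[Gupta and Tangwongsan~\cite{GT08}]\label{fact:approx}
There is an explicit $\beta=2^{O(z\log z)}$ such that, in any metric space, one can find
in polynomial time a set $A\in[X]^k$ with $\K(X,A)\le\beta\cdot\K(X,C)$ for all
$C\in[X]^k$.
\end{fact}

For $z\ge1$ this is their $O(z)$-approximation for the objective $\K^{1/z}$. For $z<1$,
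apply the case $z=1$ to $d^z$, which is then a metric.

The next lemma is proved in Appendix~\ref{app:sens}. Note that all costs $\K(X,C)$ are
positive when $k<n$.

\begin{lemma}[sensitivity bound]\label{lem:sens}
Let $k<n$ and $T:=3^z(\beta+1)(k+1)$. In polynomial time one can compute a distribution
$p$ on $X$, positive everywhere, such that
\[
  d^z(x,C)\le T\cdot p(x)\cdot\K(X,C)\qquad\text{for all }x\in X,\ C\in[X]^k .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:coreset}}

It suffices to construct an $8\eps$-coreset, since replacing $\eps$ by $\eps/8$ changes
only constants. Take $T$ as in Lemma~\ref{lem:sens}, and put $\eta:=\eps/(2z+\eps)$,
$L:=4kT/\eps^2$ and
\begin{equation}\label{eq:m}
  m:=\left\lceil\frac{T}{\eps^2}
  \Bigl(kD\ln\frac2{\eta^3}+6k\ln L+\ln\frac2\tau\Bigr)\right\rceil .
\end{equation}
We have $T=2^{O(z\log z)}k$, $\ln(2/\eta^3)=O(\log(z/\eps))$ and
$\ln L=O(\log k+\log(1/\eps)+z\log z)$. Since $D\ge1$, the number $m$ is within the
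stated size bound.

\begin{algorithm}[ht]
\caption{Coreset by importance sampling}\label{alg:coreset}
If $m\ge n$, return $X$ with unit weights.\\
Compute the distribution $p$ of Lemma~\ref{lem:sens}, and draw $y_1,\dots,y_m$
independently from $p$.\\
Return the set $S$ of drawn points, where each draw of a point $x$ adds $1/(m\,p(x))$ to
$w(x)$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
Algorithm~\ref{alg:coreset} runs in polynomial time and returns at most $m$ points. It is
exact if $m\ge n$, so assume $m<n$, which implies $k<n$. For $C\in[X]^k$ define
\[
  f_C(x):=\frac{d^z(x,C)}{p(x)\,\K(X,C)} .
\]
Then $\E_{x\sim p}f_C(x)=1$, and $0\le f_C\le T$ by Lemma~\ref{lem:sens}. Moreover,
\[
  \frac1m\sum_{i\in[m]}f_C(y_i)=\frac{\sum_{x\in S}w(x)\,d^z(x,C)}{\K(X,C)} .
\]
So $S$ is an $8\eps$-coreset whenever the conclusion of Lemma~\ref{lem:sampling} holds
for $\calF:=\{f_C\mid C\in[X]^k\}$.

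To check the hypothesis of that lemma, take any $y_1,\dots,y_{2m}\in X$ and apply
Theorem~\ref{thm:cover} with $\ell=2m$ and $\omega_i=1/p(y_i)$. Each vector
$(f_C(y_i))_{i\in[2m]}$ lies in $U$, with $\lambda=1/\K(X,C)$. Since
$64T^2\eps^{-2}\le L^2$, we may take $N:=(m^4L^2(2/\eta^3)^D)^k$. From
$\ln m\le\ln L+m/L$ we get
\[
  \ln N\le kD\ln\frac2{\eta^3}+6k\ln L+\frac{\eps^2m}{T}
  \le\frac{2\eps^2m}{T}-\ln\frac2\tau ,
\]
where the second step uses~\eqref{eq:m}. The failure probability is therefore at most
$2Ne^{-2\eps^2m/T}\le\tau$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:sampling}}\label{app:sampling}

\begin{proof}
Draw $y_1,\dots,y_{2m}$ independently from $p$. Let $a_f:=\sum_{i\le m}f(y_i)$ and
$b_f:=\sum_{i>m}f(y_i)$. Put $\theta:=2\eps/T$ and $\Phi(a,b):=|a-b|-2\eps(a+b)$, and
define
\[
  Z:=\max_{f\in\calF}\Phi(a_f,m),\qquad Z':=\max_{f\in\calF}\Phi(a_f,b_f).
\]
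The function $\Phi$ is convex in $b$, and $b_f$ has mean $m$ and is independent of
$y_1,\dots,y_m$. By Jensen's inequality, $Z\le\E[Z'\mid y_1,\dots,y_m]$, and hence
$\E e^{\theta Z}\le\E e^{\theta Z'}$.

Let $\sigma_1,\dots,\sigma_m$ be independent uniform signs. Exchanging $y_i$ and
$y_{m+i}$ whenever $\sigma_i=-1$ preserves the distribution of the sample. So $Z'$ has
the same distribution as
\[
  Z'':=\max_{f\in\calF}\Bigl(\Bigl|\sum_{i\le m}\sigma_i\bigl(f(y_i)-f(y_{m+i})\bigr)\Bigr|
  -2\eps\sum_{i\le2m}f(y_i)\Bigr).
\]
Fix $y_1,\dots,y_{2m}$ and a cover $V$ for them. If $v\in V$ covers $f$, then
$\sum_i|f(y_i)-v_i|\le\eps\sum_if(y_i)+2\eps m$ and $\|v\|_1\le\sum_if(y_i)$. Therefore
\[
  Z''\le2\eps m+\max_{v\in V}\bigl(|W_v|-\eps\|v\|_1\bigr),
  \qquad\text{where }W_v:=\sum_{i\le m}\sigma_i(v_i-v_{m+i}).
\]
Since $v\in[0,T]^{2m}$, we have $(v_i-v_{m+i})^2\le T(v_i+v_{m+i})$. Together with
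$\cosh t\le e^{t^2/2}$, this gives
\[
  \E_\sigma e^{\theta|W_v|}\le2\prod_{i\le m}\cosh\bigl(\theta(v_i-v_{m+i})\bigr)
  \le2e^{\theta^2T\|v\|_1/2}=2e^{\theta\eps\|v\|_1}.
\]
Summing over $V$ and then averaging over the sample, we get
$\E e^{\theta Z}\le\E e^{\theta Z''}\le2Ne^{2\theta\eps m}$. By Markov's inequality,
\[
  \Pr[Z>3\eps m]\le2Ne^{-\theta\eps m}=2Ne^{-2\eps^2m/T}.
\]
If $Z\le3\eps m$, then each average $\bar f:=a_f/m$ satisfies
$|\bar f-1|\le2\eps(\bar f+1)+3\eps\le2\eps|\bar f-1|+7\eps$. As $\eps\le1/16$, it
follows that $|\bar f-1|\le8\eps$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sens}}\label{app:sens}

\begin{proof}
Take $A$ from Fact~\ref{fact:approx}. Partition $X$ into $k$ nonempty clusters by
assigning each point to a nearest point of $A$, and let $P_x$ be the cluster containing
$x$. Define
\[
  p(x):=\frac1{k+1}\Bigl(\frac{d^z(x,A)}{\K(X,A)}+\frac1{|P_x|}\Bigr).
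\]
These numbers are positive and sum to $1$. For $y\in P_x$, the triangle inequality gives
$d(x,C)\le d(x,A)+d(y,A)+d(y,C)$. The sum is at most three times its largest term, so
$d^z(x,C)\le3^z\bigl(d^z(x,A)+d^z(y,A)+d^z(y,C)\bigr)$. Averaging over $y\in P_x$ yields
\[
  d^z(x,C)\le3^z\Bigl(d^z(x,A)+\frac{\K(X,A)+\K(X,C)}{|P_x|}\Bigr).
\]
Since $\K(X,A)\le\beta\,\K(X,C)$, the right side is at most
$3^z(\beta+1)(k+1)\,p(x)\,\K(X,C)$.
\end{proof}

\end{document}
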